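\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathrm Z}
\newcommand{\Cent}{\mathrm C}
\newcommand{\N}{\mathrm N}
\newcommand{\Oo}{\mathrm O}

\title{A short proof that finite soluble groups with Sylow subgroups of class at most two are IYB-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meng, Ballester-Bolinches and Jim\'enez-Seral have shown that a finite soluble
group is an involutive Yang--Baxter group if all its Sylow subgroups have class
at most two. We give a short proof that treats one prime at a time. A single
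split extension replaces the decomposition into nilpotent factors and the
gluing of braces along their intersections.
\end{abstract}

\section{Introduction}

Let $X$ be a nonempty set and let $r\colon(x,y)\mapsto(\sigma_x(y),\tau_y(x))$
be a permutation of $X\times X$. One calls $(X,r)$ a set-theoretic solution of
the Yang--Baxter equation when $r_{12}=r\times\id_X$ and $r_{23}=\id_X\times r$
obey the relation
\[
 r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}.
\]
We are concerned with finite solutions that are \emph{involutive} ($r^2=\id$)
and \emph{non-degenerate} (all $\sigma_x$ and $\tau_y$ lie in $\Sym(X)$). The
groups isomorphic to $\langle\sigma_x\mid x\in X\rangle$ for such a solution
are the \emph{involutive Yang--Baxter groups}, or \emph{IYB-groups}.

These groups can be described by means of Rump's braces \cite{Rump2007}. A
group $(B,\cdot)$ becomes a \emph{left brace} when it is given an abelian
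group operation $+$ for which
\begin{equation}\label{eq:brace}
 a(b+c)=ab+ac-a\qquad(a,b,c\in B),
\end{equation}
and the IYB-groups are exactly the finite groups that admit such an addition
\cite[Theorem~2.1]{CJR2010}.

Solubility is necessary for the IYB property \cite{ESS1999}, but it is not
sufficient \cite{Bachiller2016}. Ced\'o and Okni\'nski
\cite[Question~2.7]{CO2025} asked whether it becomes sufficient when all Sylow
subgroups have class at most two, and they settled the case of abelian Sylow
$2$-subgroups. Meng, Ballester-Bolinches and Jim\'enez-Seral obtained further
cases in \cite{MBJ2026a} and the complete answer in \cite{MBJ2026b}. Our
purpose is to give a simpler proof of their theorem.

\begin{mainthm}[\cite{MBJ2026b}]\label{thm:main}
If all Sylow subgroups of a finite soluble group $G$ have nilpotency class at
most two, then $G$ is an IYB-group.
\end{mainthm}

The proof in \cite{MBJ2026b} writes $G$ as a product of nilpotent subgroups,
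obtained from a chain of relative system normalisers
\cite[Theorem~12]{MBJ2026a}. The factors may overlap, and their intersections
are controlled by \cite[Lemma~15]{MBJ2026a}. Each factor is given an
equivariant brace structure whose socle contains its centre. These braces are
then glued by iterating a theorem of \cite{MBEF2021}, keeping track of the
socle at every step. We need neither the decomposition nor the gluing
theorems, and our argument involves no induction.

A permutation $f$ of an abelian group $M$ is \emph{affine} if $f-f(0)$ is
additive, that is, if
\begin{equation}\label{eq:affine}
 f(u+v)=f(u)+f(v)-f(0)\qquad(u,v\in M).
\end{equation}
The affine permutations form a subgroup of $\Sym(M)$. For a prime $p$, let
$|G|_p$ denote the order of a Sylow $p$-subgroup of the finite group $G$. We
call $G$ \emph{$p$-affine} if it acts transitively, by affine permutations, on
some abelian group of order $|G|_p$. The action need not be faithful.
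Theorem~\ref{thm:main} follows quickly from the next statement, whose
hypotheses involve only one prime.

\begin{mainthm}\label{thm:local}
If the Sylow $p$-subgroups of a finite $p$-soluble group $G$ have nilpotency
class at most two, then $G$ is $p$-affine.
\end{mainthm}

The advantage of fixing $p$ is that normal $p'$-subgroups can be factored out.
Our main observation is that the overlaps then disappear: $G/\Oo_{p'}(G)$ is a
\emph{split} extension of an abelian $p$-group by a group which, modulo a
normal $p'$-subgroup, has a normal Sylow $p$-subgroup
(Proposition~\ref{prop:split}).

The constructions to which we apply this observation are known. The case of a
normal Sylow subgroup is due to Eisele \cite[Theorem~2.6]{Eisele2013}, and we
treat it with the averaged bilinear map of \cite[Section~2]{MBJ2026b}, here
needed only for a coprime action. The step for split extensions adapts
\cite[Theorem~3.3]{CJR2010}. The passage from Theorem~\ref{thm:local} to
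Theorem~\ref{thm:main} is a form of the local criterion of Cascella and
Vendramin \cite[Lemma~2.3 and Theorem~2.4]{CV2026}; see
\cite{Bachiller2018,Rump2019} for related earlier constructions. The
corresponding reductions for IYB-groups are used together in
\cite[Lemma~3.1]{CV2026} as a filter in a computer search. We prove all these
steps in full. Apart from the description of IYB-groups by braces, we quote
only the three textbook results in Lemma~\ref{lem:classical}.

\emph{Throughout the rest of the paper, ``group'' means ``finite group''.}
We write $[x,y]=x^{-1}y^{-1}xy$ and ${}^hx=hxh^{-1}$.

\section{Affine actions}

We shall use twice the fact that a semidirect product $N\rtimes H$ acts on the
set $N$ by
\begin{equation}\label{eq:action}
 (nh)\cdot x=n\,{}^hx\qquad(n,x\in N,\ h\in H).
\end{equation}
This is its action on the left cosets of $H$, with $xH$ identified with $x$.

\begin{lemma}\label{lem:reduce}
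A group $G$ is $p$-affine in each of the following cases:
\begin{itemize}
\item[(1)] $G/Q$ is $p$-affine for some normal $p'$-subgroup $Q$ of $G$;
\item[(2)] $G=V\rtimes K$, where $V$ is an abelian $p$-group and $K$ is
$p$-affine.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $G$ act through $G/Q$, and note that $|G/Q|_p=|G|_p$.

(2) Let $K$ act transitively and affinely on an abelian group $M$ of order
$|K|_p$. Then $V\times M$ is abelian of order $|G|_p$, and $G$ acts affinely
on it by
\[
 (vk)\cdot(x,m)=(v\,{}^kx,\ k\cdot m)\qquad(v,x\in V,\ k\in K,\ m\in M).
\]
This action is transitive because $(vk)\cdot(1,0)=(v,k\cdot0)$.
\end{proof}

Let $P$ be a group of class at most two, so that $P'\leq\Z(P)$. A map
$P\times P\longrightarrow P'$ is \emph{bilinear} if it is a homomorphism in
each variable. The commutator map is an example. Since $P'$ is abelian, a
bilinear map depends on its arguments only modulo $P'$.

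\begin{proposition}\label{prop:normal}
Let $G=P\rtimes H$, where $P$ is a $p$-group of class at most two and $H$ is a
$p'$-group. Then $G$ is $p$-affine.
\end{proposition}

\begin{proof}
We first find a bilinear map $\varphi\colon P\times P\longrightarrow P'$ such
that, for all $x,y\in P$ and $k\in H$,
\begin{align}
 \varphi(x,y)\varphi(y,x)^{-1}&=[x,y],\label{eq:comm}\\
 \varphi({}^kx,{}^ky)&={}^k\varphi(x,y).\label{eq:inv}
\end{align}
Write $P/P'$ as a direct product of cyclic groups, and for $x\in P$ let
$x_i\in P$ represent the $i$th component of $xP'$. Each map
$(x,y)\mapsto[x_i,y_j]$ is well defined and bilinear, and it is trivial for
$i=j$ because the $i$th factor is cyclic. Since $[x,y]=\prod_{i,j}[x_i,y_j]$,
the bilinear map $\psi(x,y)=\prod_{i<j}[x_i,y_j]$ satisfies \eqref{eq:comm}.
Automorphisms preserve commutators, so the same is true of
$\psi_h(x,y)={}^{h^{-1}}\psi({}^hx,{}^hy)$ for each $h\in H$. Choose an
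integer $s$ with $s|H|\equiv1\pmod{|P|}$ and put
\[
 \varphi(x,y)=\prod_{h\in H}\psi_h(x,y)^s.
\]
Then \eqref{eq:comm} holds because $[x,y]^{s|H|}=[x,y]$, and \eqref{eq:inv}
holds because $\psi_h({}^kx,{}^ky)={}^k\psi_{hk}(x,y)$.

Now define
\[
 x+y=xy\,\varphi(x,y)^{-1}\qquad(x,y\in P).
\]
This operation is commutative, by \eqref{eq:comm} and the identity
$xy=yx[x,y]$. It is associative: as $x+y\equiv xy$ modulo $P'$, either
bracketing of $x+y+z$ gives
$xyz\bigl(\varphi(x,y)\varphi(x,z)\varphi(y,z)\bigr)^{-1}$. The element $1$ is
neutral, and $x^{-1}\varphi(x,x)^{-1}$ is the negative of $x$. Hence $(P,+)$
is an abelian group of order $|G|_p$.

Let $G$ act on $P$ by \eqref{eq:action}; this action is transitive. By
\eqref{eq:inv}, the elements of $H$ act additively. Let $g\in P$. Since
$x+c=xc$ for all $x\in P$ and $c\in P'$, the map $x\mapsto\varphi(g,x)$ is
additive and
\[
 gx=g+x+\varphi(g,x).
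\]
Thus $g$ acts affinely, and therefore so does every element of $G=PH$.
\end{proof}

\section{Splitting off an abelian normal subgroup}

As usual, $\Oo_p(G)$ and $\Oo_{p'}(G)$ denote the largest normal $p$-subgroup
and the largest normal $p'$-subgroup of $G$. The following classical results
are, in order, Theorem~3.21, Theorems~3.8 and~3.12, and Theorem~4.34 of
\cite{Isaacs2008}.

\begin{lemma}\label{lem:classical}
Let $p$ be a prime.
\begin{itemize}
\item[(1)] \emph{(Hall--Higman)} If $G$ is $p$-soluble and $\Oo_{p'}(G)=1$,
then $\Cent_G(\Oo_p(G))\leq\Oo_p(G)$.
\item[(2)] \emph{(Schur--Zassenhaus)} A normal Sylow $p$-subgroup of a group
has a complement, and any two complements are conjugate.
\item[(3)] \emph{(Fitting)} If a $p'$-group $Q$ acts by automorphisms on an
abelian $p$-group $A$, then $A=[A,Q]\times\Cent_A(Q)$.
\end{itemize}
\end{lemma}

In the next proof, the bound on the class serves only to place the derived
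subgroup of a Sylow $p$-subgroup inside an abelian normal $p$-subgroup; compare
the proof of \cite[Theorem~2.4]{CO2025}. The rest is the Frattini argument
familiar from the complementation of abelian residuals, for which see
\cite[Theorem~IV.5.18]{DH1992}.

\begin{proposition}\label{prop:split}
Let $G$ be a $p$-soluble group with $\Oo_{p'}(G)=1$, and suppose that a Sylow
$p$-subgroup $P$ of $G$ has class at most two. Then $G=V\rtimes K$, where $V$
is an abelian $p$-group and $K$ has a normal $p'$-subgroup $Q$ such that $K/Q$
has a normal Sylow $p$-subgroup.
\end{proposition}

\begin{proof}
Put $A=\Z(\Oo_p(G))$, an abelian normal $p$-subgroup of $G$. The subgroup $P'$
centralises $P$, and $P$ contains $\Oo_p(G)$. Hence $P'\leq A$ by
Lemma~\ref{lem:classical}(1).

Define $L\unlhd G$ by $L/A=\Oo_{p'}(G/A)$, so that $\Oo_{p'}(G/L)=1$. The
Sylow $p$-subgroup $PL/L$ of $G/L$ is abelian, so it centralises its subgroup
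$\Oo_p(G/L)$. By Lemma~\ref{lem:classical}(1) again, $PL/L=\Oo_p(G/L)$. Thus
$G/L$ has a normal Sylow $p$-subgroup.

By Lemma~\ref{lem:classical}(2), $A$ has a complement $Q$ in $L$, and all such
complements are conjugate in $L$. Put $K=\N_G(Q)$ and $V=[A,Q]$. The Frattini
argument and Lemma~\ref{lem:classical}(3) give
\[
 G=LK=AK,\qquad A=V\times\Cent_A(Q).
\]
Both $A$ and $K$ normalise $V$, so $V\unlhd G$. Moreover,
$[A\cap K,Q]\leq A\cap Q=1$, so $A\cap K=\Cent_A(Q)$. It follows that $G=VK$
and $V\cap K=1$.

Finally, $(K\cap L)/Q$ is a normal $p$-subgroup of $K/Q$, since $|L:Q|=|A|$.
The corresponding quotient $K/(K\cap L)\cong G/L$ has a normal Sylow
$p$-subgroup, and hence so has $K/Q$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:local}}}]
The hypotheses pass to $G/\Oo_{p'}(G)$, so by Lemma~\ref{lem:reduce}(1) we may
assume that $\Oo_{p'}(G)=1$. Take $V$, $K$ and $Q$ as in
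Proposition~\ref{prop:split}. The normal Sylow $p$-subgroup of $K/Q$ has class
at most two, and it has a complement by Lemma~\ref{lem:classical}(2). Hence
$K/Q$ is $p$-affine by Proposition~\ref{prop:normal}. Then $K$ is $p$-affine
by Lemma~\ref{lem:reduce}(1), and $G=V\rtimes K$ is $p$-affine by
Lemma~\ref{lem:reduce}(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to take the product of the actions obtained for the different
primes. Their degrees are pairwise coprime, and no compatibility between them
is required.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
For each prime $p$ dividing $|G|$, Theorem~\ref{thm:local} gives a transitive
affine action of $G$ on an abelian group $M_p$ of order $|G|_p$. Let $G$ act
componentwise on $M=\prod_pM_p$. This action is affine, and $|M|=|G|$.

The stabiliser $S$ of $0\in M$ lies in the stabiliser of $0\in M_p$, which has
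index $|G|_p$ in $G$. Hence $|G|_p$ divides $|G:S|$ for every $p$, and so
$S=1$. Therefore
\[
 \pi\colon G\longrightarrow M,\qquad\pi(g)=g\cdot0,
\]
is a bijection. Give $G$ the abelian group operation $+$ for which $\pi$ is
additive. For $a,b,c\in G$, identity \eqref{eq:affine} yields
\[
\begin{aligned}
 \pi\bigl(a(b+c)\bigr)&=a\cdot\bigl(\pi(b)+\pi(c)\bigr)\\
 &=a\cdot\pi(b)+a\cdot\pi(c)-a\cdot0=\pi(ab+ac-a).
\end{aligned}
\]
Thus \eqref{eq:brace} holds, so $(G,+,\cdot)$ is a left brace and $G$ is an
IYB-group.
\end{proof}

\end{document}
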